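\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\eqdef}{\stackrel{\text{def}}=}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof of the tree decomposition for order types]{A short proof of the canonical tree decomposition\\ for order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouvel, F\'eray, Goaoc and Koechlin proved that every planar chirotope, realizable or not, has exactly one canonical decomposition into a tree of convex and indecomposable chirotopes. Their argument establishes the confluence of a rewriting system. We give a self-contained proof that obtains existence and uniqueness in a single induction. It consists in fixing four elements in nonconvex position and cutting off a largest module that contains at most one of them.
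\end{abstract}

\maketitle

\section{Introduction}

The \emph{chirotope}, or labeled order type, of a planar point set records which of its triples turn counterclockwise. Suppose that the set splits into two parts, neither of which is cut by a line through two points of the other. Each part then sees the other as a single point, and the chirotope is described by two smaller ones. Repeating this step produces a tree of chirotopes. The main theorem of Bouvel, F\'eray, Goaoc and Koechlin~\cite{BFGK} is that, once points in convex position are suitably grouped, this tree depends only on the initial chirotope.

\medskip

In this paper we give a short proof of that theorem. The idea is to identify one edge of the tree directly from the chirotope, and to leave the rest to induction. We work with abstract chirotopes, as in~\cite{BFGK}, and derive everything we need from the axioms.

\medskip

All ground sets below are finite and have at least three elements. The set of ordered triples of distinct elements of $X$ is denoted by $(X)_3$.

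\subsection{Context and motivation}

We begin with the definitions, which are those of~\cite{BFGK}.

\subsubsection*{Abstract chirotopes.}

A \emph{sign function} on $X$ is a map $\chi\colon (X)_3\to\{-1,1\}$ that changes sign whenever two arguments are exchanged. It is a \emph{chirotope} if the following axioms of Knuth~\cite{Knuth} hold, distinct letters standing for distinct elements.
\begin{description}
\item[(interiority)] If $\chi(t,x,y)=\chi(t,y,z)=\chi(t,z,x)=1$, then $\chi(x,y,z)=1$.
\item[(transitivity)] If $\chi(t,s,x)=\chi(t,s,y)=\chi(t,s,z)=\chi(t,x,y)=\chi(t,y,z)=1$, then $\chi(t,x,z)=1$.
\end{description}
The restriction $\chi|_S$ of a chirotope to a subset $S$ is again a chirotope. An element $t$ is \emph{extreme} if, for some $s\neq t$, the map $\chi(t,s,\cdot)$ is constant on $X\setminus\{s,t\}$. A chirotope with only extreme elements is \emph{convex}.

\subsubsection*{Bowties and modules.}

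Let $X=Y\uplus Z$, and let $\kappa$ and $\xi$ be sign functions on $Y\cup\{y^*\}$ and $Z\cup\{z^*\}$, where $y^*$ and $z^*$ are new symbols. Their \emph{bowtie} $\kappa\bowtie\xi$ is the following sign function on $X$. A triple with at least two elements in $Y$ is evaluated by $\kappa$, after replacing its element of $Z$, if it has one, by $y^*$. Any other triple is evaluated by $\xi$, after replacing its element of $Y$, if it has one, by $z^*$. A chirotope is \emph{decomposable} if it is the bowtie of two chirotopes with $|Y|,|Z|\ge 2$, and \emph{indecomposable} otherwise.

A set $M\subseteq X$ is a \emph{module} of $\chi$ if $\chi(x,y,\cdot)$ is constant on $X\setminus M$ for all distinct $x,y\in M$, and constant on $M$ for all distinct $x,y\in X\setminus M$. It is \emph{nontrivial} if $M$ and $X\setminus M$ each have at least two elements. Singletons are modules, complements of modules are modules, and if $M$ is a module of $\chi$ then $M\cap S$ is a module of $\chi|_S$.

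\subsubsection*{Chirotope trees.}

In a \emph{chirotope tree} $T$, each node $v$ of a finite unrooted tree carries a chirotope $\chi_v$, and the ground sets $G_v$ of these chirotopes are pairwise disjoint. Each edge $vw$ selects one extreme element of $\chi_v$ and one of $\chi_w$, and different edges select different elements. The selected elements are the \emph{proxies}. Trees that differ only by the names of their nodes and proxies are identified. We call a node convex or indecomposable when its chirotope is.

Let $X$ be the set of nonproxy elements of $T$. The \emph{representative} $R_T(x,v)\in G_v$ of $x\in X$ at the node $v$ is $x$ itself if $x\in G_v$. Otherwise it is the proxy of the edge that leaves $v$ towards $x$. Three distinct elements $x,y,z\in X$ have pairwise distinct representatives at exactly one node, their \emph{median}: if we hang $x,y,z$ from their nodes as three new leaves, it is the node where the paths between these leaves meet. The sign function \emph{represented} by $T$ is
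\begin{equation}\label{eq:chiT}
\chi_T(x,y,z)\eqdef\chi_v\big(R_T(x,v),R_T(y,v),R_T(z,v)\big),\qquad v\text{ the median of }x,y,z.
\end{equation}
The tree is \emph{canonical} if its nonconvex nodes are indecomposable and each of its edges has a nonconvex endpoint.

\subsection{Our results}

We give a new proof of the following statement.

\begin{theorem}[{\cite[Theorem~1.3]{BFGK}}]\label{t:main}
Every chirotope is represented by exactly one canonical chirotope tree.
\end{theorem}

The proof compares the branches of a tree with certain modules. A \emph{branch} at a node $v$ is the set of all elements of $X$ with a given representative at $v$. We say that $t$ is \emph{inside} the triangle $abc$ if
\[\chi(t,a,b)=\chi(t,b,c)=\chi(t,c,a)=1,\]
and we then call $Q=\{a,b,c,t\}$ a \emph{nonconvex quadruple}. Once $Q$ is fixed, a module is \emph{light} if it contains at most one element of $Q$.

\begin{proposition}\label{p:key}
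Fix a nonconvex quadruple of a chirotope $\chi$. Every chirotope tree representing $\chi$ has a node $v$ with the following properties.
\begin{enumerate}[(i)]
\item The node $v$ is nonconvex, and every branch at $v$ is a light module.
\item If $v$ is indecomposable, then every light module is contained in a branch at $v$.
\end{enumerate}
\end{proposition}

\noindent
A largest light module is therefore a branch in every canonical tree, although it is defined without reference to any tree. This is where the induction cuts.

\subsection{Discussion and related work}

\subsubsection*{The original proof.}

The only earlier proof of Theorem~\ref{t:main} that we know of is the one in~\cite{BFGK}. It rewrites trees by splitting nonconvex nodes and merging adjacent convex ones. One shows that the process terminates, that it can reach every canonical tree, and that it is locally confluent, and one concludes by Newman's lemma. Most of the work goes into local confluence, which requires a lemma on intersections of modules and a case analysis of the four parts defined by two crossing bipartitions.

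Our argument has no rewriting system and no analysis of crossing modules, and it never merges nodes. It does not use the associativity of the bowtie, or even that a bowtie of chirotopes along extreme elements is a chirotope. What the two proofs share is elementary: Lemmas~\ref{l:cara}, \ref{l:factors} and~\ref{l:cut} have counterparts in~\cite[Lemma~2.1, Section~3 and Lemma~4.1]{BFGK}, and the computation in Lemma~\ref{l:two} occurs in the proof of~\cite[Proposition~3.1]{BFGK}. The new ingredients are Proposition~\ref{p:key} and the induction built on it.

\subsubsection*{Other decomposition theories.}

Theorem~\ref{t:main} has the same form as the unique decomposition theorems of Cunningham and Edmonds~\cite{CE}. It could be approached through the general theory of bipartitions that cross no other (see~\cite{CGKKK} for a recent account). That would move the study of crossings into a general representation theorem, and one would still have to match the nodes it provides with convex and indecomposable chirotopes. We do not use that theory.

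Two ideas behind our proof are familiar from graphs. Recovering a tree from maximal modules goes back to Gallai~\cite{Gallai}, and the maximal modules avoiding a fixed vertex are the basis of the algorithm of Ehrenfeucht et al.~\cite{EGMS}; see the survey~\cite{HP}. Also, a nonconvex quadruple designates a small side of every modular bipartition, and thereby a node of the tree, much as a tangle does in the work of Robertson and Seymour~\cite{RS}.

\subsection{Outline of the paper}

Sections~\ref{s:extreme} and~\ref{s:modules} contain the facts we need on extreme elements and on modules. Section~\ref{s:tree} proves Proposition~\ref{p:key} and Theorem~\ref{t:main}.

\section{Preliminary: extreme elements}\label{s:extreme}

The axioms enter only through the following standard form of Carath\'eodory's theorem. The last paragraph of the proof follows Knuth's derivation of the mirror image of the transitivity axiom~\cite{Knuth}.

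\begin{lemma}\label{l:cara}
An element of a chirotope is extreme if and only if it is inside no triangle. Consequently, an extreme element remains extreme in every restriction that contains it, and a chirotope is nonconvex if and only if it has a nonconvex quadruple.
\end{lemma}

\begin{proof}
Let $D_t$ be the tournament on $X\setminus\{t\}$ in which $x\to y$ (``$x$ beats $y$'') when $\chi(t,x,y)=1$. Then $t$ is extreme if and only if $D_t$ has a source or a sink, and $t$ is inside a triangle if and only if $D_t$ has a directed $3$-cycle. The transitivity axiom says that no vertex of $D_t$ beats all three vertices of a directed $3$-cycle.

A tournament with no directed $3$-cycle is a total order, so it has a source. Conversely, suppose that $a\to b\to c\to a$ in $D_t$. By transitivity there is no source, and it remains to exclude a sink $s$, which would lie outside $\{a,b,c\}$.

In $D_a$ we would have $s\to t\to c$ and $b\to t$, and also $b\to c$ by interiority. Hence, by transitivity, $b\to s$ implies $s\to c$. In other words, $\chi(s,a,b)=1$ implies $\chi(s,c,a)=1$. Permuting $a,b,c$ cyclically, we get $\chi(s,a,b)=\chi(s,b,c)=\chi(s,c,a)$. So $a,b,c$ form a directed $3$-cycle in $D_s$. As $t$ beats all three in $D_s$, this contradicts transitivity.
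\end{proof}

\section{Bowties and modules}\label{s:modules}

The first lemma shows in particular that a chirotope is decomposable exactly when it has a nontrivial module.

\begin{lemma}\label{l:factors}
Let $\chi$ be a chirotope on $Y\uplus Z$, with $|Y|,|Z|\ge2$. There are sign functions $\kappa$ on $Y\cup\{y^*\}$ and $\xi$ on $Z\cup\{z^*\}$ with $\chi=\kappa\bowtie\xi$ if and only if $Z$ is a module. In that case $\kappa$ and $\xi$ are unique, they are chirotopes, and $y^*$ and $z^*$ are extreme in them.
\end{lemma}

\begin{proof}
The equality $\chi=\kappa\bowtie\xi$ means that, for every $z\in Z$, the function $\kappa$ is $\chi|_{Y\cup\{z\}}$ with $z$ renamed $y^*$, and symmetrically for $\xi$. Such $\kappa$ and $\xi$ exist exactly when these renamed restrictions do not depend on the chosen element, which is the definition of a module. They are then unique, and are chirotopes. For distinct $z,z'\in Z$ the map $\chi(z,z',\cdot)$ is constant on $Y$. So $z$ is extreme in $\chi|_{Y\cup\{z,z'\}}$, hence in $\chi|_{Y\cup\{z\}}$ by Lemma~\ref{l:cara}. Thus $y^*$ is extreme in $\kappa$, and likewise $z^*$ in $\xi$.
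\end{proof}

The second lemma says that, of a module and its complement, exactly one is light.

\begin{lemma}\label{l:two}
No module contains exactly two elements of a nonconvex quadruple.
\end{lemma}

\begin{proof}
Let $t$ be inside $abc$, and let $M$ be such a module. Complementing $M$ and permuting $a,b,c$ cyclically if necessary, we may assume that $t,a\in M$ and $b,c\notin M$. Then $\chi(t,a,b)=\chi(t,a,c)$, whereas these signs are $1$ and $-1$.
\end{proof}

\section{Existence and uniqueness of the canonical tree}\label{s:tree}

\subsection{Edges and branches}

We first record what \eqref{eq:chiT} says at an edge and at a node.

\emph{Cutting} an edge $e$ of a chirotope tree $T$ leaves two chirotope trees $T_1$ and $T_2$, in which the elements $y^*$ and $z^*$ selected by $e$ are no longer proxies. Their sets of nonproxy elements are $Y\cup\{y^*\}$ and $Z\cup\{z^*\}$, where $X=Y\uplus Z$. We call $Y$ and $Z$ the \emph{sides} of $e$. For every node $v$ of $T_1$,
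\begin{equation}\label{eq:rep}
R_T(x,v)=\begin{cases}R_{T_1}(x,v)&\text{if }x\in Y,\\ R_{T_1}(y^*,v)&\text{if }x\in Z,\end{cases}
\end{equation}
and the symmetric formula holds at the nodes of $T_2$.

\begin{lemma}\label{l:cut}
With this notation, $|Y|,|Z|\ge2$ and $\chi_T=\chi_{T_1}\bowtie\chi_{T_2}$.
\end{lemma}

\begin{proof}
Each of $T_1$ and $T_2$ contains a leaf of $T$, and a leaf has at least two nonproxy elements. Consider a triple with at most one element in $Z$, and replace that element, if any, by $y^*$. By~\eqref{eq:rep}, the old triple in $T$ and the new one in $T_1$ have the same median and the same representatives there, hence the same sign. The other triples are symmetric.
\end{proof}

Suppose now that $T$ represents a chirotope $\chi$, and let $v$ be a node. The branch of a nonproxy element $x\in G_v$ is $\{x\}$. The branch of a proxy is the far side of its edge, which is a nontrivial module by Lemmas~\ref{l:cut} and~\ref{l:factors}. So \emph{the branches at $v$ are nonempty modules that partition $X$}. A \emph{transversal} at $v$ is a set consisting of one element from each of these branches.

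\begin{lemma}\label{l:transversal}
If $S$ is a transversal at $v$, then relabeling each $x\in S$ as $R_T(x,v)$ turns $\chi|_S$ into~$\chi_v$.
\end{lemma}

\begin{proof}
The relabeling is a bijection from $S$ to $G_v$. Hence every triple of $S$ has median $v$, and \eqref{eq:chiT} applies.
\end{proof}

\subsection{The node of a nonconvex quadruple}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Let $Q$ be the quadruple, and let $v$ be the median of three of its elements.

(i) A branch at $v$ contains at most one of these three elements, hence at most two elements of $Q$. Being a module, it is light by Lemma~\ref{l:two}. So $Q$ extends to a transversal at $v$, and $v$ is nonconvex by Lemmas~\ref{l:transversal} and~\ref{l:cara}.

(ii) Suppose that a light module $M$ meets two branches at $v$. Choose $x\in M$, taking $x\in Q$ if $M$ meets $Q$, and choose $y\in M$ in another branch. The branches of $x$ and $y$ are light, so two elements $p,q$ of $Q$ lie in neither of them. These two elements are outside $M$, because $M\cap Q\subseteq\{x\}$. Since $x,y,p,q$ lie in four different branches, they belong to a common transversal $S$. Then $M\cap S$ is a module of $\chi|_S$ that contains $x,y$ and misses $p,q$. By Lemmas~\ref{l:factors} and~\ref{l:transversal}, $v$ is decomposable.
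\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $\chi$ be a chirotope on $X$. We argue by induction on $|X|$.

If a canonical tree of $\chi$ has an edge, then $\chi$ is decomposable, since the sides of that edge are nontrivial modules. Moreover the edge has a nonconvex endpoint, so $\chi$ is nonconvex by Lemmas~\ref{l:transversal} and~\ref{l:cara}. Hence, when $\chi$ is convex or indecomposable, the single node carrying $\chi$ is its only canonical tree. This includes the case $|X|=3$.

Assume now that $\chi$ is nonconvex and decomposable. Fix a nonconvex quadruple, let $Z$ be \emph{a light module of maximum size}, and put $Y=X\setminus Z$. There is a nontrivial module, and either it or its complement is light, so $|Z|\ge2$. Also $|Y|\ge3$, as $Z$ is light. Write $\chi=\kappa\bowtie\xi$ as in Lemma~\ref{l:factors}. Both factors have fewer than $|X|$ elements, so $\kappa$ has a unique canonical tree $T_1$ and $\xi$ has a unique canonical tree $T_2$. We name their proxies so that all ground sets are disjoint.

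\subsubsection*{Existence.}

The element $y^*$ is extreme in $\kappa$ and belongs to every transversal at its own node of $T_1$. It is thus extreme in that node, by Lemmas~\ref{l:cara} and~\ref{l:transversal}. The same holds for $z^*$ in $T_2$. Joining $T_1$ and $T_2$ by an edge $e$ that selects $y^*$ and $z^*$ therefore gives a chirotope tree $T$, and $\chi_T=\chi$ by Lemma~\ref{l:cut}. To see that $T$ is canonical, we only need a nonconvex endpoint of $e$.

Let $v$ be the nonconvex node of $T$ given by Proposition~\ref{p:key}; its branches are light. It is not in $T_2$, since at a node of $T_2$ one branch contains all of $Y$. So $v$ is in $T_1$, and one branch at $v$ contains $Z$. By maximality, that branch equals $Z$. By~\eqref{eq:rep}, $\{y^*\}$ is then a branch of $T_1$ at $v$. The branch of a proxy has at least two elements, so $y^*\in G_v$, and $v$ is an endpoint of $e$.

\subsubsection*{Uniqueness.}

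Let $T'$ be any canonical tree of $\chi$. The node of $T'$ given by Proposition~\ref{p:key} is nonconvex, hence indecomposable. So $Z$ is contained in one of its branches and, by maximality, equals that branch. Since $|Z|\ge 2$, the sets $Y$ and $Z$ are the sides of an edge of $T'$. Cutting this edge leaves two canonical trees, which represent $\kappa$ and $\xi$ by Lemma~\ref{l:cut} and the uniqueness in Lemma~\ref{l:factors}. They are therefore $T_1$ and $T_2$, and $T'=T$. \qed

\begin{remark}
The proof also describes the canonical tree explicitly. By Proposition~\ref{p:key}, for every nonconvex quadruple, the inclusion-maximal light modules are the branches at a nonconvex node. Every nonconvex node arises in this way, from any nonconvex quadruple in one of its transversals. As each edge has a nonconvex endpoint, the edges correspond exactly to the bipartitions $\{M,X\setminus M\}$ in which $|M|\ge2$ and $M$ is an inclusion-maximal light module for some nonconvex quadruple.
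\end{remark}

\end{document}
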